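\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\tO}{\tilde{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\subw}{\mathrm{subw}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\problem}[1]{\begin{center}\begin{minipage}{0.95\linewidth}#1\end{minipage}\end{center}}

\title{Range Subgraph Listing below the AGM Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In range subgraph listing, each vertex of an $m$-edge graph has a real attribute, and a query enumerates the occurrences of a fixed pattern $Q$ among the vertices with attributes in a given interval. Deng, Lu, and Tao obtained delay $\tO(\Delta)$ with $\tO(m+m^{\rho^*}/\Delta)$ space, where $\rho^*$ is the fractional edge covering number of $Q$. We replace $\rho^*$ by $(1-\eps)\rho^*$, for an absolute constant $\eps>0$, for every pattern and every $\Delta\ge1$. Thus, even for cliques, polylogarithmic delay is possible in space polynomially smaller than the AGM bound $m^{\rho^*}$. The construction time is also below that bound. The same improvement holds for range joins of any fixed arity, apart from finitely many joins that we leave open. Our proofs are reductions to dense triangle and hyperclique listing, for which fast output-sensitive algorithms were recently found.
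\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected graph and $Q$ a connected pattern of constant size with at least one edge. An {\em occurrence} of $Q$ is a subgraph of $G$ isomorphic to $Q$. We study two indexing problems introduced by Deng, Lu, and Tao \cite{dlt}.

\problem{{\bf Problem 1 (Range Subgraph Listing).} Every vertex of $G$ has a real attribute. A query specifies an interval $q$ and enumerates, without repetition, the occurrences of $Q$ whose vertices all have attributes in $q$.}

\problem{{\bf Problem 2 (Range Join).} The input is a constant number of relations over the reals, each of constant arity. A query specifies an interval $q$ and enumerates, without repetition, the tuples of the natural join whose values all lie in $q$.}

\head{Conventions.} We write $n=|V|$ and $m=|E|$ in Problem 1, and $N$ for the number of input tuples in Problem 2. The {\em delay} of a query bounds the time before the first output, between consecutive outputs, and after the last one. As in \cite{dlt}, {\em space} is what the structure keeps between queries; we bound a query's scratch memory separately. The notation $\tO(\cdot)$ hides polylogarithmic factors, which may depend on the pattern or the join's scheme.

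\subsection{Motivation}

A pattern has $O(m^{\rho^*})$ occurrences, where $\rho^*$ is its fractional edge covering number. This is the {\em AGM bound} \cite{agm}, and it is tight. The general listing theorem of \cite[Theorem 1.5]{dlt} gives delay $\tO(\Delta)$ with $\tO(m+m^{\rho^*}/\Delta)$ space, and \cite[Theorem 5.1]{dlt} gives the analogous bound for Problem 2. At $\Delta=1$, these structures are as large as a worst-case list of all the answers. Some patterns, such as stars, are known to need less. We ask whether the AGM bound is the true cost of a small delay for {\em any} nontrivial pattern. Cliques are the natural candidates, because tree decompositions do not help them.

\subsection{Our Contributions}

Table~\ref{tab} compares our bounds with the general bounds of \cite{dlt}. All our structures are deterministic.

\begin{table}[t]
\centering\small
\begin{tabular}{c|l|c|c}
{\bf Problem} & {\bf Pattern or join} & {\bf General bound of \cite{dlt}} & {\bf This paper}\\ \hline\hline
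1 & any $Q$ & $m+m^{\rho^*}/\Delta$ & $m+m^{(1-\eps)\rho^*}/\Delta$\\ \hline
1 & any tree or cycle & $m+m^{\rho^*}/\Delta$ & $m+nm/\Delta$\\ \hline
2 & arity $r$ and $\rho^*>r+1$ & $N+N^{\rho^*}/\Delta$ & $N+N^{(1-\eps_r)\rho^*}/\Delta$\\ \hline
2 & $r$-uniform hypercliques & $N+N^{\rho^*}/\Delta$ & $N+N^{(1-\eps_r)\rho^*}/\Delta$
\end{tabular}
\caption{Space for delay $\tO(\Delta)$, up to polylogarithmic factors}\label{tab}
\end{table}

\head{Arbitrary Subgraphs.} Our main result answers the question in the negative.

\begin{theorem}\label{thm:main}
There is an absolute constant $\eps>0$ such that, for every $Q$ and every $\Delta\ge1$, Problem 1 has a structure with space $\tO(m+m^{(1-\eps)\rho^*}/\Delta)$ and delay $\tO(\Delta)$. The construction time and a query's scratch memory are $\tO(m+m^{(1-\eps)\rho^*})$.
\end{theorem}

This is a polynomial improvement whenever the earlier bound is polynomially larger than $m$. At $\Delta=1$, it remains one if scratch memory is counted as space.

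Our $\eps$ is small, and we have not optimized it. For the construction time, however, the form of the bound is hard to improve. Replacing $1-\eps$ by a factor tending to $0$ as $\rho^*$ grows would detect $k$-cliques in $n^{o(k)}$ time.

\head{Joins.} The next theorem treats relations of higher arity. Fractional edge coverings are defined in Section~\ref{sec:pre}.

\begin{theorem}\label{thm:join}
For every $r\ge2$ there is an $\eps_r>0$ with the following property. Consider a join whose relations have arity at most $r$, and suppose that
\begin{enumerate}
\item[(i)] $\rho^*>r+1$, or
\item[(ii)] in some optimal fractional edge covering, for every two distinct attributes, the relations containing both have total weight less than $1$.
\end{enumerate}
Then, for every $\Delta\ge1$, Problem 2 has a structure with space $\tO(N+N^{(1-\eps_r)\rho^*}/\Delta)$ and delay $\tO(\Delta)$. The construction time and a query's scratch memory are $\tO(N+N^{(1-\eps_r)\rho^*})$.
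\end{theorem}

A join of arity at most $r$ has at most $r\rho^*$ attributes, so (i) covers all but finitely many schemes of each arity. Condition (ii) covers the hyperclique joins, which have one relation for each $r$-subset of $k>r$ attributes. These include the Loomis--Whitney joins.

We do not obtain an improvement for {\em every} join with $\rho^*>1$. For example, when $r\ge3$, neither condition holds for the join of $R(A_1,\dots,A_r)$, $S(B_1,\dots,B_r)$, and $T_i(A_i,B_i)$ for $1\le i\le r$.

\head{Patterns of Small Width.} One of our lemmas also gives a much larger saving for tree-like patterns. Let $\subw$ denote submodular width \cite{marx}, and let $Q-x$ be $Q$ with vertex $x$ deleted.

\begin{theorem}\label{thm:width}
Let $\sigma=\max_x\subw(Q-x)$. For every $\Delta\ge1$, Problem 1 has a structure with space $\tO(m+nm^{\sigma}/\Delta)$ and delay $\tO(\Delta)$. For trees and cycles, the space is $\tO(m+nm/\Delta)$.
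\end{theorem}

For comparison, the dedicated $\tO(1)$-delay structure of \cite{dlt} for $2\ell$-cycles uses $\tO(m^{\lceil(\ell+1)/2\rceil})$ space in the worst case when $\ell>2$.

\subsection{Related Work}

The closest work is \cite{dlt}, which extended a tradeoff of Deep and Koutris \cite{dk} to range predicates. We know of no earlier improvement to its general listing bound that applies to all patterns. That paper also studies counting, and gives a linear-space structure for triangles; we do not improve those results. Other space-time tradeoffs concern queries with access patterns \cite{dhk,zdk} and spatial queries over joins \cite{spatial}.

In one-off computation, a join with $t$ results can be listed in $\tO(N^{\subw}+t)$ time \cite{panda}. For cliques, $\subw=\rho^*$. Bj\"orklund et al.\ \cite{bpvz} used matrix multiplication for output-sensitive triangle listing. In 2026, the thin matrix product algorithm of Alman and Vassilevska Williams \cite{av} was followed by refutations of the hyperclique hypothesis \cite{alppw,cimy,fischer}. Then \cite{kwise} showed how to list $t$ triangles in $\tO(n^{3-\mu}+t)$ time for a constant $\mu>0$, and similarly for hypercliques. That theorem is our only algebraic tool, and we use it as a black box. Conversely, Theorem~\ref{thm:main} implies its triangle case for some $\mu>0$.

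Two obstacles separate \cite{kwise} from our theorems. First, its saving is measured against the number of all vertex tuples, which can far exceed the AGM bound on a sparse input. We show that a join is either easy or contained in a product of about the AGM size. This is an algorithmic relative of the stability theorem of Ellis et al.\ \cite{efky}, and it uses degree partitioning in the style of Joglekar and R\'e \cite{jr}. Second, the small saving must survive quadratically many query ranges. The dyadic boxes of \cite{dlt} do not preserve it, since they can be arbitrarily thin. We instead use a staircase of ranges, reminiscent of shallow cuttings for dominance reporting \cite{afshani}.

\section{Preliminaries}\label{sec:pre}

\head{Joins.} A join has a hypergraph $(\X,\E)$, with one relation $R_e$ for each $e\in\E$. Relations with the same scheme are intersected in advance. We assume $N\ge2$, and in Problem 2 also $|\X|\ge2$, since the other cases are trivial. A {\em fractional edge covering} is a function $W:\E\to\mathbb{R}_{\ge0}$ with $\sum_{e\ni x}W(e)\ge1$ for all $x\in\X$. The least possible total weight is $\rho^*$.

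We replace the values occurring in the input by their ranks $1,\dots,n$. Let $\deg(v)\ge1$ count the appearances of value $v$ in the input, and put $M=\sum_v\deg(v)$. Then $n\le M$ and $N\le M=O(N)$. Let $J$ be the join result. For $t\in J$, let $\min t$ and $\max t$ be its extreme values. The answer to a query $q$ is $J(q)=\{t\in J:[\min t,\max t]\subseteq q\}$. This is itself the result of a join, whose relations we can obtain by filtering in $O(N)$ time.

\head{Black Boxes.} A range tree stores $p$ points of the plane in $\tO(p)$ space, is built in $\tO(p)$ time, and enumerates the points in a rectangle with $\tO(1)$ delay \cite{bcko}. We need three further results.

\begin{fact}[\cite{nprr,nrr}]\label{fact:wcoj}
After $\tO(N)$ preprocessing, the following holds for any fractional edge covering $W$ and any assignment $\tau$ to a subset of $\X$. The results extending $\tau$ can be listed in $\tO(1+\prod_e|R_e\ltimes\tau|^{W(e)})$ time, where $R_e\ltimes\tau$ is the set of tuples in $R_e$ consistent with $\tau$.
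\end{fact}

\begin{fact}[\cite{panda}]\label{fact:panda}
In $\tO(N^{\subw})$ time, one can compute $O(1)$ acyclic joins on $\X$ whose results have union $J$.
\end{fact}

When a graph is viewed as a hypergraph, we allow a unary relation at each vertex. Forests have submodular width $1$. Every graph on at most four vertices other than $K_4$ has submodular width at most $3/2$. Indeed, this is known for the 4-cycle \cite{panda}, and the others have tree decompositions whose bags are vertices, edges, or triangles.

\begin{fact}[{\cite[Theorem 1.6]{kwise}}]\label{fact:dense}
For every $k\ge3$ there is a $\mu_k>0$ such that the $t$ hypercliques of size $k$ in a $k$-partite $(k-1)$-uniform hypergraph with $s$ vertices per part can be listed deterministically in $\tO(s^{k-\mu_k}+t)$ time.
\end{fact}

The case $k=3$ is triangle listing. The statement also holds for $k=2$ with $\mu_2=1$, because the output is then a Cartesian product. Given an arity bound $r\ge2$, we set $\mu=\min_{2\le k\le r+1}\mu_k\le1$. For Problem 1 we have $r=2$, so only triangle listing is needed.

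\head{Unions.} Suppose that $\tO(1)$ sets each have an enumerator of delay $\tO(\Delta)$ and a membership test of cost $\tO(1)$. Their union can be enumerated with delay $\tO(\Delta)$ without remembering past outputs, by a method of Durand and Strozecki \cite{ds}. To enumerate $S\cup S'$, go through the elements $a$ of $S$. Output $a$ if $a\notin S'$, and otherwise output the next element of $S'$. Finish with the rest of $S'$. Further sets are added one at a time, and the delays add up.

\head{Streams.} For $T\ge1$, a {\em stream of slack $T$} for a set $S$ is a procedure that emits tokens with $\tO(1)$ delay and uses $\tO(T)$ scratch memory. Each element of $S$ is emitted exactly once. There are at most $T$ other tokens, called {\em blanks}. We will use the following observations without comment.
\begin{itemize}
\item A computation taking $\tO(T)$ time can be included in a stream at the price of $T$ blanks.
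\item Slack $\tO(T)$ can be reduced to $T$ by keeping one in every $\tO(1)$ blanks.
\item Streams for disjoint sets can be concatenated, and their slacks add up.
\item Every join has a stream of slack $N^{\subw}$. This follows from Fact~\ref{fact:panda}, the enumeration of acyclic joins after linear preprocessing \cite{bdg}, and the union method.
\end{itemize}

Blanks can be hidden behind stored answers, as with the free triangles of \cite[Section 6]{dlt}.

\begin{lemma}\label{lem:reserve}
Suppose that $S$ has a stream of slack $T$, and that a subset $S_0\subseteq S$ with $|S_0|\ge T/\Delta$ is stored in a search tree. Then $S$ can be enumerated with delay $\tO(\Delta)$.
\end{lemma}

\begin{proof}
Run the stream, treating members of $S_0$ as blanks. There are now at most $(\Delta+1)|S_0|$ blanks. After every $\lceil\Delta\rceil+1$ of them, output an unused member of $S_0$. When the stream ends, output the members still unused.
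\end{proof}

\section{One-Off Listing below the AGM Bound}\label{sec:oneoff}

This section has no query ranges. Its goal is to give $J$ a stream whose slack is polynomially smaller than the AGM bound. All relations have arity at most $r$, and $N$ may be any upper bound on the input size.

\subsection{Listing inside a Product}

\begin{lemma}\label{lem:box}
Partition $\X$ into $X_0,X_1,\dots,X_k$, where $2\le k\le r+1$ and $X_0$ may be empty. Suppose that every $e\in\E$ is disjoint from at least one of $X_1,\dots,X_k$. For each $i$, let $L_i$ be a list of at most $\ell_i$ distinct assignments to $X_i$, with $\tO(1)$-time random access. If $1\le s\le\min_{i\ge1}\ell_i$, then $J\cap(L_0\times\dots\times L_k)$ has a stream of slack
\[ N+s^k+s^{-\mu}\ell_0\ell_1\cdots\ell_k. \]
\end{lemma}

\begin{proof}
Sort the relations, round $s$ down to an integer, and cut $L_1,\dots,L_k$ into pieces of size $s$ (the last piece may be shorter). A {\em tile} consists of one element of $L_0$ and one piece of each other list. There are $O(\ell_0\cdots\ell_k/s^k)$ tiles.

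For a tile, form a $k$-partite hypergraph on its $k$ pieces. A $(k-1)$-tuple omitting piece $i$ is a hyperedge if, together with the element of $L_0$, it satisfies every relation disjoint from $X_i$. This takes $\tO(s^{k-1})$ time, and the hypercliques are exactly the results in the tile. By Fact~\ref{fact:dense}, a tile with $t\le s^k$ results can be processed in at most $\gamma(s^{k-\mu}+t)$ steps, for some $\gamma=\tO(1)$.

Keep a queue that initially holds $s^k$ blanks. While processing a tile, emit a token after every $\gamma$ steps. The first $\lceil s^{k-\mu}\rceil$ tokens are new blanks. The others, at most $t$ in number, come from the queue. When the tile is done, append its $t$ results to the queue and emit from the queue until its length is $s^k$ again. Empty the queue after the last tile. The number of blanks is as claimed, and a tile needs $\tO(s^k)$ scratch memory.
\end{proof}

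\subsection{A Stability Form of the AGM Bound}\label{sec:config}

Fix a fractional edge covering $W$, and let $\E^+$ be the set of edges with positive weight. Two attributes are {\em twins} if they lie in the same edges of $\E^+$. The equivalence classes are called {\em atoms}.

For $e\in\E^+$, $t\in R_e$, and $S\subseteq e$, count the tuples of $R_e$ that agree with $t$ on $S$, and round the count down to a power of two. Put two tuples of $R_e$ in the same class if their rounded counts agree for all $S$. A {\em configuration} is the join obtained by replacing each $R_e$, $e\in\E^+$, with one of its classes $R'_e$. There are $\tO(1)$ configurations. They can be formed in $\tO(N)$ time, and their results partition $J$.

Fix a configuration, and write the rounded count of $R'_e$ for $S$ as $N^{h_e(S)}$. Thus $h_e(\emptyset)\le\log_N|R_e|$ and $h_e(e)=0$. For a nonempty subset $Y$ of an atom, a set $S\subseteq\X\setminus Y$, and an edge $e\in\E^+$ containing $Y$, define
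\[
h_e(Y\mid S)=h_e(S\cap e)-h_e((S\cap e)\cup Y)\ge0,\qquad
c(Y\mid S)=\min_{e\in\E^+,\,e\supseteq Y}h_e(Y\mid S).
\]
An assignment to $S\cap e$ occurs in $R'_e$ with at most $2N^{h_e(Y\mid S)}$ assignments to $Y$. The reason is that each of them accounts for at least $N^{h_e((S\cap e)\cup Y)}$ tuples of $R_e$, out of fewer than $2N^{h_e(S\cap e)}$.

A {\em schedule} is an ordered partition $Y_1,\dots,Y_p$ of $\X$ into subsets of atoms. Put $S_i=Y_1\cup\dots\cup Y_{i-1}$ and $c_i=c(Y_i\mid S_i)$. Every schedule has two properties.
\begin{itemize}
\item (P1) For any $j$, in $\tO(N+N^{c_1+\dots+c_j})$ time we can list $O(N^{c_1+\dots+c_j})$ distinct assignments to $Y_1\cup\dots\cup Y_j$ that include the projections of all the configuration's results. To do so, extend assignments one part at a time, using the relation that attains the minimum in $c_i$.
\item (P2) For each $e\in\E^+$, we have $\sum_{i:Y_i\subseteq e}h_e(Y_i\mid S_i)\le\log_N|R_e|$, because the sum telescopes.
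\end{itemize}

If no schedule is cheap, the atoms must be nearly independent. Appendix~\ref{app:stable} proves this in the following form.

\begin{lemma}\label{lem:stable}
There is a constant $C$, depending only on the hypergraph and $W$, with the following property. Let $\prod_e|R_e|^{W(e)}\le N^\alpha$ and $\eta>0$. For each configuration, we can do one of the following:
\begin{enumerate}
\item list its result in $\tO(N+N^{\alpha-\eta})$ time;
\item find, in $\tO(N)$ time, a list $L_Y$ of at most $N$ assignments for each atom $Y$, such that $\prod_Y L_Y$ contains its result and has size $O(N^{\alpha+C\eta})$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:fixed}
Fix the hypergraph, $W$, and $\kappa>0$. There is an $\eta\in(0,\kappa/2]$ such that $J$ has a stream of slack $N^{\alpha-\eta}$ whenever $\prod_e|R_e|^{W(e)}\le N^\alpha$ and
\begin{enumerate}
\item[(a)] $\alpha\ge r+\kappa$, or
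\item[(b)] $\alpha\ge1+\kappa$ and every atom is a single attribute.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=|\X|$, $s=N^{\kappa/(2d)}$, and $\eta=\mu\kappa/(2d(C+1))$. Both $N$ and $s^d$ are at most $N^{\alpha-\eta}$. It suffices to treat one configuration in the second case of Lemma~\ref{lem:stable}. Call an atom $Y$ {\em big} if $|L_Y|\ge s$.

Suppose first that some $e\in\E$ meets every big atom. Under (a), there are at most $r$ big atoms, so $\prod_Y|L_Y|\le N^rs^d\le N^{\alpha-\eta}$, and we scan the product. Under (b), $e$ contains every big atom. We scan $R_e\times\prod_{x\notin e}L_{\{x\}}$, which has size at most $Ns^d\le N^{\alpha-\eta}$.

Otherwise every edge misses a big atom, and hence there are at least two big atoms. Let $X_1,\dots,X_k$ be all of them, or any $r+1$ of them if there are more. Every edge misses one of $X_1,\dots,X_k$. Let $X_0$ be the union of the other atoms, with the product of their lists. Lemma~\ref{lem:box} gives slack $O(N+s^d+s^{-\mu}N^{\alpha+C\eta})=O(N^{\alpha-\eta})$.
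\end{proof}

\subsection{A Saving Proportional to $\rho^*$}

The saving in Lemma~\ref{lem:fixed} may shrink as the hypergraph grows. For large hypergraphs, we exploit many edges at once. Appendix~\ref{app:petals} finds them by a sunflower-type argument.

\begin{lemma}\label{lem:petals}
For every $\lambda\ge2$, there are an optimal fractional edge covering $W$, a set $Z\subseteq\X$, and a family $U\subseteq\E$ such that:
\begin{itemize}
\item every $e\in U$ has $W(e)\ge1/(2r)$;
\item the sets $e\setminus Z$, $e\in U$, are nonempty and pairwise disjoint;
\item $\lambda^{-r}\rho^*/(4r)\le|U|\le r\rho^*$ and $|Z|\le2r|U|/\lambda$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:large}
There are $\delta>0$ and $\rho_0$, depending only on $r$, such that $J$ has a stream of slack $N^{(1-\delta)\rho^*}$ whenever $\rho^*\ge\rho_0$.
\end{lemma}

\begin{proof}
Put $\beta=\mu/(4r+4)$, and apply Lemma~\ref{lem:petals} with $\lambda=8r^2/\beta$. Write $b=|U|$, so that $|Z|\le\beta b/(4r)$. Choose $\rho_0\ge4$ large enough to ensure $b\ge r+1$.

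Go through the at most $N^{|Z|}$ assignments to $Z$. For each, filter the relations and then form the configurations. Fix one configuration. Let $X=\bigcup_{e\in U}(e\setminus Z)$, and take a schedule of single attributes in which those of $X$ come last. For $A\subseteq\X$, let $c(A)$ be the sum of the $c_i$ over the attributes in $A$. Because of the filtering, $c(Z)=0$. By (P2), $c(e)\le1$ for all $e\in\E^+$. Define
\[ D=\sum_{e\in U}(1-c(e))=b-c(X). \]
Since $W$ is a covering,
\begin{equation}\label{eq:deficit}
c(\X)\le\sum_eW(e)\,c(e)\le\rho^*-D/(2r).
\end{equation}

If $D\ge\beta b$, then (P1) lists the configuration's result in $\tO(N+N^{\rho^*-\beta b/(2r)})$ time.

Suppose instead that $D<\beta b$. Then $(1-\beta)b<c(X)\le\rho^*$. By (P1) and \eqref{eq:deficit}, we can generate a list $L_0$ for $X_0=\X\setminus X$ of size $O(N^{\rho^*-(1-\beta)b})$. Split $U$ into $r+1$ families $U_1,\dots,U_{r+1}$, each with at least $b/(2r+2)$ edges. Let $X_i=\bigcup_{e\in U_i}(e\setminus Z)$. Let $L_i$ be the product, over $e\in U_i$, of the projections of $R_e$ on $e\setminus Z$. Every edge misses one of these $r+1$ disjoint sets. Lemma~\ref{lem:box}, with $\ell_i=N^{|U_i|}$ and $s=N^{b/(2r+2)}$, gives slack
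\[ O\big(N+N^{b/2}+N^{-2\beta b}\,N^{\rho^*+\beta b}\big)=O\big(N+N^{\rho^*-\beta b}\big). \]
Here we used $\rho^*-\beta b\ge(1-2\beta)b\ge b/2$. This bound also covers the generation of $L_0$.

Over all assignments to $Z$, the slack is $\tO(N^{|Z|+1}+N^{\rho^*-\beta b/(4r)})$. We have $|Z|+1\le\beta\rho^*/4+1\le\rho^*/2$. The lemma follows with $\delta=\beta\lambda^{-r}/(16r^2)$.
\end{proof}

\section{Problem 2: Joins of Bounded Arity}\label{sec:join}

We now convert streams into range structures. Call a set $S\subseteq J$ {\em indexable at cost $T$} if, for every $\Delta\ge1$, there is a structure that enumerates $S\cap J(q)$ for any $q$ with the following bounds: delay $\tO(\Delta)$, space $\tO(N+T/\Delta)$, and construction time and scratch memory $\tO(N+T)$. The streams below may consult shared data computed in $\tO(N)$ time.

\subsection{Anchoring at the Smallest Value}

For $S\subseteq J$, let $S(u,z)=\{t\in S:\min t=u,\ \max t\le z\}$.

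\begin{lemma}\label{lem:anchor}
Suppose that we know numbers $T_1,\dots,T_n\ge1$ and that, given any $u$ and $z$, we can stream $S(u,z)$ with slack $T_u$. Then $S$ is indexable at cost $\sum_uT_u$.
\end{lemma}

\begin{proof}
{\bf Structure.} Put $K_u=\lceil T_u/\Delta\rceil$. Store the $K_u$ members of $S(u,n)$ with the smallest maxima, breaking ties arbitrarily, or all members if there are fewer. Keep them in a search tree and in a list $H_u$ sorted by maximum. If $H_u$ is nonempty, let $z_u$ be the maximum of its first tuple, and put $(u,z_u)$ in a range tree. The space is $\tO(N+\sum_uT_u/\Delta)$.

To build $H_u$, note that running a stream until it yields $K_u$ results or ends takes $\tO(T_u)$ time. Binary search therefore finds the least $z$ with $|S(u,z)|\ge K_u$. We take all of $S(u,z-1)$ and fill up from the first $K_u$ results for $S(u,z)$. If there is no such $z$, we take $S(u,n)$.

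{\bf Query.} For $q=[a,b]$, enumerate the points with $u\ge a$ and $z_u\le b$. The corresponding sets $S(u,b)$ are nonempty and partition the answer. If $H_u$ has $K_u$ tuples, all with maximum at most $b$, apply Lemma~\ref{lem:reserve} with $S_0=H_u$. Otherwise $S(u,b)$ is a prefix of $H_u$, which we read off.
\end{proof}

\subsection{A Staircase of Windows}

Anchoring does not suffice for small joins. Once a vertex of a triangle is fixed, a single relation contains both remaining attributes, and Lemma~\ref{lem:box} no longer applies. The next lemma lets us anchor only a small part of the join.

\begin{lemma}\label{lem:window}
Suppose that, given any $q$, we can stream $J(q)$ with slack $B\ge N$. Let $g\ge1$ be an integer and let $\Delta\ge1$. In $\tO(gB)$ time we can compute possibly empty intervals $I_u\subseteq[u,n]$, $1\le u\le n$, satisfying
\begin{equation}\label{eq:area}
\sum_u\sum_{v\in I_u}\deg(u)\deg(v)\le2M^2/g,
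\end{equation}
together with a structure of $\tO(N+gB/\Delta)$ space that behaves as follows. Let $F=\{t\in J:\max t\in I_{\min t}\}$. Given $q$, the structure enumerates either $J(q)$ or $J(q)\setminus F$ with delay $\tO(\Delta)$, and reports which.
\end{lemma}

\begin{proof}
{\bf Structure.} Let $\phi:[0,M]\to\{1,\dots,n\}$ be nondecreasing, with $\phi^{-1}(v)$ an interval of length $\deg(v)$. The {\em pivots} are $p_i=\phi(iM/g)$ for $0\le i\le g$. A {\em window} is a possibly empty interval $[p_i,p_j]$. It is {\em rich} if it contains at least $K=\lceil B/\Delta\rceil$ results, and {\em poor} otherwise. A truncated stream decides which in $\tO(B)$ time.

For each distinct pivot, use binary search to find the shortest rich window and the longest poor window starting there, when they exist. Store $K$ results of the rich window in a search tree. Collect all results of the poor windows, remove duplicates, and store them in one range tree as points $(\min t,\max t)$. There are at most $\min\{g+1,n\}$ distinct pivots, so the time and space bounds hold.

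Let $I_u$ consist of those $v\ge u$ for which $[u,v]$ is contained in no poor window and contains no rich window. The first condition bounds $v$ from below, through the longest poor window starting at the last pivot $\le u$. The second bounds $v$ from above, through the shortest rich window starting at the first pivot $\ge u$. Hence $I_u$ is an interval, computable in $\tO(1)$ time.

{\bf Query.} The range $q$ contains a rich window exactly when it contains the shortest rich window starting at the first pivot in $q$. In that case we know $K$ members of $J(q)$, and Lemma~\ref{lem:reserve} enumerates $J(q)$. Otherwise every result in $J(q)$ either lies in a poor window or belongs to $F$, and not both. The range tree then returns exactly $J(q)\setminus F$.

{\bf Proof of \eqref{eq:area}.} The left side is the area of the set of points $(\xi,\zeta)\in[0,M]^2$ with $\phi(\zeta)\in I_{\phi(\xi)}$. Divide the square into $g^2$ equal cells, indexed by $0\le i,j<g$. Suppose that cell $(i,j)$ contains such a point, and put $u=\phi(\xi)$ and $v=\phi(\zeta)$. Then
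\[ [p_{i+1},p_j]\subseteq[u,v]\subseteq[p_i,p_{j+1}]. \]
Hence $[p_i,p_{j+1}]$ is rich and $[p_{i+1},p_j]$ is poor. For a fixed sum $h=i+j$, these are consecutive members of the sequence of windows $[p_i,p_{h+1-i}]$, which shrink as $i$ grows. That sequence changes from rich to poor at most once. Thus fewer than $2g$ cells contain such a point, and each has area $M^2/g^2$.
\end{proof}

We call $F$ the {\em frontier}. The {\em type} of $t\in J$ is the lexicographically first pair $(x,y)$ of distinct attributes with $t[x]=\min t$ and $t[y]=\max t$. For a covering $W$, put $w(x,y)=\sum_{e\supseteq\{x,y\}}W(e)$.

\begin{lemma}\label{lem:frontier}
Let $W$ be optimal and $w=w(x,y)<1$. Given the intervals $I_u$, in $\tO(N)$ time we can compute numbers $T_u\ge1$ with $\sum_uT_u=O(N+N^{\rho^*}/g^{1-w})$ such that the type-$(x,y)$ members of any $F(u,z)$ can be listed in $\tO(T_u)$ time.
\end{lemma}

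\begin{proof}
Let $d(u,v)$ count the input tuples that have value $u$ on $x$ and value $v$ on $y$. Call $(u,v)$ {\em relevant} if $v\in I_u$ and, when $w>0$, also $d(u,v)\ge1$. Every type-$(x,y)$ member of $F$ extends a relevant pair.

The edges containing $x$ but not $y$ have total weight at least $1-w$. The same holds with $x$ and $y$ exchanged. By Fact~\ref{fact:wcoj}, the results extending a relevant pair can therefore be listed in $\tO(1+A(u,v))$ time, where
\[ A(u,v)=M^{\rho^*}\Big(\frac{d(u,v)}{M}\Big)^{w}\Big(\frac{\deg(u)\deg(v)}{M^2}\Big)^{1-w}. \]
The middle factor is omitted if $w=0$. Since $\rho^*\ge2-w$, we have $A(u,v)\ge1$.

Given $u$ and $z$, we go through the relevant pairs $(u,v)$, list their results, and keep those required. So we may take $T_u=1+\sum_vA(u,v)$, summing over relevant pairs. When $w>0$, there are at most $N$ relevant pairs, and we store them. When $w=0$, prefix sums of degrees give the $T_u$. Finally, $\sum_{u,v}d(u,v)\le M$, so H\"older's inequality and \eqref{eq:area} give $\sum A(u,v)\le M^{\rho^*}(2/g)^{1-w}$.
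\end{proof}

\subsection{Proof of Theorem~\ref{thm:join}}

Take $\delta$ and $\rho_0$ from Lemma~\ref{lem:large}, and enlarge $\rho_0$ so that $\rho_0\ge2/\delta$. Only finitely many hypergraphs of arity at most $r$ have $\rho^*<\rho_0$. For each of those, it is enough to obtain cost $N^{\rho^*-\eta}$ with some $\eta>0$ depending on the hypergraph.

Order the attributes, and split $J(u,z)$ according to the first attribute $x$ having value $u$. Each part is the result of a filtered join on the same hypergraph: attribute $x$ equals $u$, earlier attributes lie in $(u,z]$, and later ones lie in $[u,z]$.

\head{Large Joins.} If $\rho^*\ge\rho_0$, Lemma~\ref{lem:large} streams each part with slack $N^{(1-\delta)\rho^*}$. By Lemma~\ref{lem:anchor}, the cost of $J$ is $O(N^{1+(1-\delta)\rho^*})=O(N^{(1-\delta/2)\rho^*})$.

\head{Condition (i).} Let $W$ be optimal. In a part, the relations containing $x$ have at most $\deg(u)$ tuples each, and their total weight is at least $1$. Hence the part satisfies $\prod_e|R_e|^{W(e)}\le A_u$, where $A_u=M^{\rho^*-1}\deg(u)\ge N^{\rho^*-1}$. Lemma~\ref{lem:fixed}(a), with $N^\alpha=A_u$ and $\kappa=\rho^*-r-1$, gives slack $A_u/N^\eta$. Since $\sum_uA_u=M^{\rho^*}$, Lemma~\ref{lem:anchor} gives cost $O(N^{\rho^*-\eta})$.

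\head{Condition (ii).} Take the promised $W$, and let $\bar w=\max_{x\ne y}w(x,y)<1$. No two distinct attributes are twins, and $\rho^*\ge2-\bar w>1$. By Lemma~\ref{lem:fixed}(b), every $J(q)$ has a stream of slack $B=N^{\rho^*-\eta}\ge N$.

Apply Lemma~\ref{lem:window} with $g=\lceil N^{\eta/2}\rceil$. Index its frontier by Lemma~\ref{lem:anchor}, using Lemma~\ref{lem:frontier} for every type. A query first uses the window structure. If that structure returns $J(q)\setminus F$, the query then enumerates $F\cap J(q)$. The total cost is
\[ O\big(gB+N^{\rho^*}/g^{1-\bar w}\big)=O\big(N^{\rho^*-\eta(1-\bar w)/2}\big). \]
Theorem~\ref{thm:join} follows.

\section{Problem 1: Arbitrary Subgraphs}

\subsection{From Subgraphs to Joins}\label{sec:color}

We use color coding \cite{ayz}. Discard isolated vertices, and number the others by attribute, breaking ties arbitrarily. A query becomes an interval of vertex numbers.

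A coloring $\chi:V\to V(Q)$ defines a join on the graph $Q$: the relation of edge $xy$ holds the edges $uv\in E$ with $\chi(u)=x$ and $\chi(v)=y$. Its input size is $N\le m$, and the values in any result are distinct. The results correspond one-to-one to the occurrences on which $\chi$ is an isomorphism onto $Q$. Whether an occurrence has this property can be tested in constant time.

Let $k=|V(Q)|$. Any $k$ distinct vertex numbers can be told apart by at most $k-1$ bit positions. Take all colorings that depend on at most $k-1$ bit positions. There are $\tO(1)$ of them, and every occurrence is a result for at least one. We build a structure for each coloring and combine the answers by the union method of Section~\ref{sec:pre}. It remains to index the result $J$ of one such join.

\subsection{Proof of Theorem~\ref{thm:main}}

If $\rho^*>3$, use Theorem~\ref{thm:join}(i) with $r=2$. If $Q$ is a single edge, use a range tree. Finitely many patterns remain, so it suffices to obtain cost $N^{\rho^*-\eta}$ for each, with some $\eta>0$.

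\head{Patterns with $2<\rho^*\le3$.} Fix an optimal $W$. By Lemma~\ref{lem:fixed}(a), every $J(q)$ has a stream of slack $B=N^{\rho^*-\eta}$. Apply Lemma~\ref{lem:window} with $g=\lceil N^{\eta/2}\rceil$. As before, we must stream the sets $F(u,z)$ with slacks whose sum over $u$ is polynomially below $N^{\rho^*}$. Lemma~\ref{lem:frontier} does this for the types with $w(x,y)<1$.

Consider a type with $w(x,y)\ge1$. Then $xy$ is an edge of $Q$. Go through the pairs $(u,v)\in R_{xy}$ with $v\in I_u$ and $v\le z$. The results of this type extending $(u,v)$ form a join on $P=Q-x-y$. It has the binary relations of $P$, and a unary relation at each vertex of $P$. The latter holds the values strictly between $u$ and $v$ that satisfy that vertex's relations with $x$ and $y$. We can build this join in $\tO(N)$ time.

The edges of $Q$ other than $xy$ cover $V(P)$ with total weight at most $\rho^*-1$. Hence $|V(P)|/2\le\rho^*-1\le2$. There are three cases.
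\begin{itemize}
\item If $P$ is a forest, the join has a stream of slack $N$, whereas $\rho^*-1>1$.
\item If $P$ is $K_3$ or $K_4$, put weight $1/2$ on each edge of a Hamiltonian cycle. Lemma~\ref{lem:fixed}(b) gives a slack polynomially below $N^{|V(P)|/2}$.
\item Otherwise $P$ has four vertices, so $\rho^*-1=2$. Its submodular width is at most $3/2$, which gives slack $N^{3/2}$.
\end{itemize}
In every case the slack is $N^{\rho^*-1-\eta'}$ for some $\eta'>0$. Since $|R_{xy}|\le N$, this type contributes $O(N^{\rho^*-\eta'})$ to the sum over $u$, as required.

\head{Patterns with $\rho^*\le2$ and No Leaf.} Such a pattern has at most four vertices. It is a triangle, a 4-cycle, $K_4$ minus an edge, or $K_4$. Weight $1/2$ on each edge of a Hamiltonian cycle is optimal, so Theorem~\ref{thm:join}(ii) applies.

\head{Patterns with $\rho^*\le2$ and a Leaf.} Apart from the single edge, these are the path with two edges, the path with three edges, and the triangle with a pendant edge. All have $\rho^*=2$. We obtain cost $O(N^{3/2})$ by adapting the sentinels of \cite{dlt}.

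Let $\ell$ be a leaf with neighbor $x$. For a value $v$ of $x$, its {\em sentinels} for $\ell$ are the nearest value below $v$ and the nearest value above $v$ that are paired with $v$ in $R_{x\ell}$, when they exist. A result is {\em tight} if every leaf takes a sentinel value.

Moving each leaf of a result $t$ to the sentinel on the same side produces a unique tight result $t'$. If $t\in J(q)$, then $t'\in J(q)$. Conversely, let $t'\in J(q)$ be tight. The members of $J(q)$ that produce $t'$ are obtained by moving each leaf independently outward along a sorted list, up to the end of $q$. They form a nonempty product that can be enumerated with $\tO(1)$ delay. So it suffices to index the tight results.

The two paths have $O(N)$ tight results, which we store in a range tree. For the triangle with a pendant edge, Fact~\ref{fact:wcoj} lists the triangles through a value $v$ in $\tO(\deg(v)\sqrt N)$ time. Each triangle extends to at most two tight results. Hence all tight results containing $u$ can be listed in $\tO(T_u)$ time, where
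\[ T_u=\sqrt N\Big(\deg(u)+\sum_{v:\ u\text{ is a sentinel of }v}\deg(v)\Big). \]
Each $v$ has at most two sentinels, so $\sum_uT_u=O(N^{3/2})$. Lemma~\ref{lem:anchor} finishes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:width}}

Consider one join from Section~\ref{sec:color} and a value $u$ of color $x$. The set $J(u,z)$ corresponds to the result of a join on $Q-x$. Its unary relations confine the values to $(u,z]$ and enforce the relations with $x$. This join can be built in $\tO(N)$ time and has a stream of slack $N^\sigma$. Lemma~\ref{lem:anchor} gives cost $O(nm^\sigma)$. If $Q$ is a tree or a cycle, every $Q-x$ is a forest, and so $\sigma=1$.

\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{lem:stable}}\label{app:stable}

Fix a configuration, and consider the $O(1)$ schedules whose parts are the atoms. All edges in this proof belong to $\E^+$. Since $W$ is a covering, (P2) shows that every such schedule satisfies
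\begin{equation}\label{eq:chain}
\sum_ic_i\le\sum_i\sum_{e\supseteq Y_i}W(e)\,h_e(Y_i\mid S_i)\le\alpha.
\end{equation}
If some schedule has $\sum_ic_i\le\alpha-\eta$, generate its assignments by (P1) and test each against all the relations of the configuration. This is the first case of the lemma.

Assume that no schedule has this property. For an atom $Y$, put $W_Y=\sum_{e\supseteq Y}W(e)\ge1$. For a union $S$ of other atoms, consider
\begin{equation}\label{eq:gap}
\sum_{e\supseteq Y}W(e)\big(h_e(Y\mid S)-c(Y\mid S)\big)+(W_Y-1)\,c(Y\mid S).
\end{equation}
Every term is nonnegative. Summing \eqref{eq:gap} over the pairs $(Y_i,S_i)$ of a schedule gives the difference between the middle and left expressions in \eqref{eq:chain}, which is less than $\eta$. Every pair $(Y,S)$ occurs in some schedule, so \eqref{eq:gap} is always less than $\eta$.

Let $\theta$ be the least positive number among the weights $W(e)$ and the excesses $W_Y-1$. We obtain
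\begin{align}
h_e(Y\mid S)&\le c(Y\mid S)+\eta/\theta &&\text{for every } e\supseteq Y,\label{eq:near}\\
c(Y\mid S)&\le\eta/\theta &&\text{if } W_Y>1.\label{eq:loose}
\end{align}
For $e\supseteq Y$, the set $S\cap e$ is again a union of atoms. By \eqref{eq:near},
\begin{equation}\label{eq:drop}
c(Y\mid S\cap e)\le h_e(Y\mid S\cap e)=h_e(Y\mid S)\le c(Y\mid S)+\eta/\theta.
\end{equation}

Now take a schedule in which the atoms with $W_Y=1$ come first. We claim that
\[ c(Y_i\mid\emptyset)\le c_i+|\E|\eta/\theta\qquad\text{for every } i. \]
If $W_{Y_i}>1$, this follows from \eqref{eq:loose}. If $W_{Y_i}=1$, every earlier atom $Y'$ also has $W_{Y'}=1$. Some edge containing $Y_i$ must miss $Y'$. Otherwise the edges containing $Y_i$ would account for all of $W_{Y'}$, and the two atoms would lie in exactly the same edges. Intersecting $S_i$ successively with all the edges containing $Y_i$ therefore leaves the empty set. Applying \eqref{eq:drop} at each step proves the claim.

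With $C=|\X||\E|/\theta$, the claim and \eqref{eq:chain} give $\sum_Yc(Y\mid\emptyset)\le\alpha+C\eta$. Let $L_Y$ be the projection on $Y$ of the class $R'_e$ attaining the minimum in $c(Y\mid\emptyset)$. Then $|L_Y|\le\min\{N,2N^{c(Y\mid\emptyset)}\}$, and $\prod_YL_Y$ contains the configuration's result. This is the second case of the lemma. \qed

\section{Proof of Lemma~\ref{lem:petals}}\label{app:petals}

Take a basic optimal solution $W$ of the covering linear program. It has at most $|\X|$ positive weights, and summing the covering constraints gives $|\X|\le r\rho^*$. Call an edge {\em major} if $W(e)\ge1/(2r)$. The other edges have total weight at most $\rho^*/2$, so the major edges have total weight at least $\rho^*/2$.

For any $A\subseteq\X$, the edges contained in $A$ have total weight at most $|A|$. Otherwise we could set their weights to zero, add one unit of weight to an edge through each attribute of $A$, and obtain a cheaper covering.

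Start with $Z_0=\emptyset$. For $i=1,\dots,r$, let $U_i$ be a maximal family of major edges for which the sets $e\setminus Z_{i-1}$ are nonempty and pairwise disjoint. Put $Z_i=Z_{i-1}\cup\bigcup_{e\in U_i}e$. By maximality, every major edge not contained in $Z_{i-1}$ has an attribute in $Z_i\setminus Z_{i-1}$. Hence $Z_r$ contains every major edge, and $|Z_r|\ge\rho^*/2$.

Let $i\ge1$ be the first index with $|Z_i|\ge\lambda^{i-r}\rho^*/2$, and set $Z=Z_{i-1}$ and $U=U_i$. Then $|Z|\le|Z_i|/\lambda$, so
\[ r|U|\ge|Z_i|-|Z|\ge|Z_i|/2. \]
This gives $|U|\ge\lambda^{-r}\rho^*/(4r)$ and $|Z|\le2r|U|/\lambda$. Finally, $|U|\le r\rho^*$ because all edges of $U$ have positive weight. \qed

\end{document}
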